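\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.54cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\N}{\mathbb{Z}_{\ge0}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Tensor product inequalities for Kac--Moody algebras]
{Tensor product inequalities for Kac--Moody algebras\\ below the first Serre relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove cases of the Chari--Fourier--Sagaki tensor product inequalities uniformly for
all symmetrizable Kac--Moody algebras. We treat the components $L(\la+\mu-\beta)$ of
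$L(\la)\otimes L(\mu)$ for which no Serre relation, other than a commutation, occurs in
degree $\beta$. In this range we establish log-concavity and the lattice inequality for
arbitrary highest weights. When $\beta$ is a sum of distinct simple roots, we establish
every conjectured inequality. The proof passes from partially commutative words to acyclic
orientations. The conjecture in unrestricted degree is not settled here.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to compare tensor products of integrable highest weight modules
whose highest weights have the same sum. Let $\g$ be a symmetrizable Kac--Moody algebra
with simple roots $\alpha_i$ ($i\in I$) and Cartan matrix
$a_{ij}=\pair{\alpha_j}{\alpha_i^\vee}$. For a dominant integral weight $\la$, put
$\la_i=\pair{\la}{\alpha_i^\vee}$. Let $c_{\la\mu}^\nu$ be the multiplicity of $L(\nu)$ in
$L(\la)\otimes L(\mu)$. Write $(\la,\mu)\preceq(\la',\mu')$ if $\la+\mu=\la'+\mu'$ and
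\begin{equation}\label{eq:order}
\min\{\pair{\la}{\gamma^\vee},\pair{\mu}{\gamma^\vee}\}\le
\min\{\pair{\la'}{\gamma^\vee},\pair{\mu'}{\gamma^\vee}\}
\end{equation}
for every positive real coroot $\gamma^\vee$.

\begin{conj}[{\cite{CFS}, \cite[Conjecture 1.1]{GJ}}]\label{conj}
If $(\la,\mu)\preceq(\la',\mu')$, then $c_{\la\mu}^\nu\le c_{\la'\mu'}^\nu$ for all $\nu$.
\end{conj}

In type $A$ the conjecture is due to Lam, Postnikov and Pylyavskyy, who proved important
cases \cite{LPP}. Dobrovolska and Pylyavskyy \cite{DP} obtained the containment of supports
in that type, and Speyer \cite{Sp} obtained the full statement. Chari, Fourier and Sagaki
\cite{CFS} formulated it in all finite types. Barth and Kus \cite{BK} treated $A_2$, $C_2$
and part of $G_2$ through fusion products. In infinite type, Goertzen and Jeralds \cite{GJ}
proved containment of supports for $A_1^{(1)}$. For general $\g$ they proved containment of
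saturated supports when $\la'=\mu'$. See also \cite{LP} for Schur positivity in affine type.

We compare the multiplicities themselves. We allow any $\g$ and weights of any size, but we
restrict $\beta=\la+\mu-\nu$. Say that $\beta=\sum_i b_i\alpha_i$, with $b_i\in\N$, is
\emph{Serre-free} if
\[
b_i\le -a_{ij}\qquad\text{whenever $a_{ij}<0$ and $b_j>0$.}
\]
A sum of distinct simple roots is always Serre-free. If every nonzero off-diagonal entry of
the Cartan matrix is at most $-d$, then every $\beta$ with all $b_i\le d$ is Serre-free.

\begin{theorem}\label{thm:main}
Let $(\la,\mu)\preceq(\la',\mu')$, let $\beta$ be Serre-free, and put $\nu=\la+\mu-\beta$.
Then $c_{\la\mu}^\nu\le c_{\la'\mu'}^\nu$ in each of the following cases:
\begin{enumerate}
\item $\la-\mu$ is dominant;
\item there is no $i\in I$ with $\la'_i=\mu_i\ne\la_i$;
\item $\beta$ is a sum of distinct simple roots.
\end{enumerate}
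\end{theorem}

\begin{cor}\label{cor:main}
Let $\beta=\la+\mu-\nu$ be Serre-free.
\begin{enumerate}
\item {\rm(Log-concavity)} If $\la+\mu=2\Lambda$ with $\Lambda$ integral, then
$c_{\la\mu}^\nu\le c_{\Lambda\Lambda}^\nu$.
\item {\rm(Lattice inequality)} If $\kappa+\eta=\la+\mu$, $\kappa_i=\max(\la_i,\mu_i)$ and
$\eta_i=\min(\la_i,\mu_i)$ for all $i$, then $c_{\kappa\eta}^\nu\le c_{\la\mu}^\nu$.
\end{enumerate}
\end{cor}

These results fall short of Conjecture~\ref{conj}. In simply-laced types the Serre-free
range is small, so the theorem has most content in indefinite type. Even within that range
some comparable pairs are left open; see Remark~\ref{rem:open}.

The main case is an exchange of $\la_i$ and $\mu_i$ at several nodes at once. When $\beta$
is a sum of distinct simple roots, this is a Kelmans transformation of a graph. Its effect
on chromatic and Tutte polynomials was studied by Csikv\'ari \cite{Cs} and Kahl \cite{Ka},
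and Lemma~\ref{lem:orient} is a variant of their deletion--contraction arguments. The new
step is the passage from this case to words with repeated letters and bounded runs at both ends.

Section~\ref{s2} expresses the multiplicities as numbers of partially commutative words.
Section~\ref{s3} lifts these words to acyclic orientations and to words in blocks.
Section~\ref{s4} proves the two comparisons from which the theorem is assembled in
Section~\ref{s5}.

\section{Background}\label{s2}

\subsection{Traces}
Let $\Gamma$ be a finite simple graph with vertex set $V$. A \emph{trace} on $\Gamma$ is a
word in the alphabet $V$, taken up to commutation of nonadjacent letters. Traces form a
cancellative monoid \cite{CF,Vi}. The \emph{content} $b\in\N^V$ of a trace records the
number of occurrences of each letter, and its \emph{support} is $\{i\mid b_i>0\}$.

For a trace $H$, let $\ep_i(H)$ (resp. $\ep_i^*(H)$) be the largest $n$ such that $H=i^nH'$
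(resp. $H=H'i^n$). In any word representing $H$, the number $\ep_i(H)$ counts the
occurrences of $i$ that precede all occurrences of neighbors of $i$. We call $i$
\emph{initial} if $\ep_i(H)>0$ and \emph{terminal} if $\ep_i^*(H)>0$. Distinct initial
letters are nonadjacent, as are distinct terminal letters.
For $s,t\in(\N\cup\{\infty\})^V$, set
\[
N_b(s,t)=\#\{H\text{ of content }b\mid \ep_i(H)\le s_i\text{ and }\ep_i^*(H)\le t_i
\text{ for all }i\}.
\]
This number is weakly increasing in $s$ and in $t$. It is multiplicative over the connected
components of the support of $b$.

\subsection{Tensor product multiplicities}
The Dynkin graph of $\g$ has vertex set $I$, with $i$ adjacent to $j$ when $a_{ij}<0$.

\begin{prop}\label{prop:mult}
If $\beta=\sum b_i\alpha_i$ is Serre-free, then
$c_{\la\mu}^{\la+\mu-\beta}=N_b((\la_i),(\mu_i))$, computed on the Dynkin graph.
\end{prop}

\begin{proof}
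We use the standard description of multiplicities going back to \cite{PRV}.
Let $\mathcal U=U(\n^-)$. By \cite[\S10.4]{Kac}, we have
$L(\mu)\cong\mathcal U/\sum_i\mathcal Uf_i^{\mu_i+1}$ as a $\mathcal U$-module. By
\cite[\S10.7]{Kac}, the module $L(\la)\otimes L(\mu)$ is completely reducible. Hence
$c_{\la\mu}^\nu$ is the dimension of the weight $\nu$ part of its $\n^-$-coinvariants.
Applying the antipode to the first factor gives
\[
c_{\la\mu}^{\la+\mu-\beta}=\dim\Bigl(\mathcal U\Big/
\bigl(\textstyle\sum_if_i^{\la_i+1}\mathcal U+\sum_i\mathcal Uf_i^{\mu_i+1}\bigr)\Bigr)_{-\beta}.
\]
The algebra $\mathcal U$ is presented by the relations
$(\operatorname{ad}f_i)^{1-a_{ij}}f_j=0$ for $i\ne j$ \cite[Theorem 9.11]{Kac}. Since $\beta$
is Serre-free, only those with $a_{ij}=0$ contribute in degree $-\beta$. Thus
$\mathcal U_{-\beta}$ has the traces of content $b$ as a basis. The subspace divided out is
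spanned by the traces with some $\ep_i>\la_i$ or some $\ep_i^*>\mu_i$.
\end{proof}

\subsection{Independence polynomials}
For $X\subseteq V$, put
\[
F_X(z)=\sum_{P\subseteq X\text{ independent}}(-1)^{|P|}\prod_{i\in P}z_i ,
\]
and write $F_\Gamma=F_V$. By the Cartier--Foata theorem \cite{CF}, the coefficient
$[z^b]\,F_\Gamma(z)^{-1}$ is the number of traces of content $b$. Let $G_s$ be obtained from
$F_\Gamma$ by the substitution $z_i\mapsto z_i^{s_i+1}$, where $z_i^\infty=0$.

\begin{lem}\label{lem:sieve}
Suppose that every $i$ with $b_i>0$, $s_i<\infty$ and $t_i<\infty$ has a neighbor in the
support of $b$. Then $N_b(s,t)=[z^b]\,G_sG_t/F_\Gamma$.
\end{lem}

\begin{proof}
The coefficient is a sum over independent sets $P$ and $Q$, on which $s$ and $t$
respectively are finite. The summand is $(-1)^{|P|+|Q|}$ times the number of traces of
content $b$ of the form
\[
H=\Bigl(\prod_{i\in P}i^{s_i+1}\Bigr)H'\Bigl(\prod_{j\in Q}j^{t_j+1}\Bigr).
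\]
Such a factorization requires $P\subseteq\{i\mid\ep_i(H)>s_i\}$ and
$Q\subseteq\{j\mid\ep_j^*(H)>t_j\}$. These conditions also suffice. Indeed, for
$i\in P\cap Q$, an occurrence of a neighbor separates the first $s_i+1$ occurrences of $i$
from the last $t_i+1$. Summing over $P$ and $Q$ for fixed $H$ gives $1$ if both of the
larger sets are empty, and $0$ otherwise.
\end{proof}

\section{Two lifts of traces}\label{s3}

\subsection{Lifting to acyclic orientations}
For a finite simple graph $\Delta$ and sets of vertices $S,T$, let $a(\Delta;S,T)$ be the
number of acyclic orientations with all sources in $S$ and all sinks in $T$. An isolated
vertex is both a source and a sink. Such numbers are related to Crapo's beta invariant by
\cite{GZ}, but we argue directly.

\begin{lem}\label{lem:orient}
Suppose that $S\cup T\subseteq S'\cup T'$, and that every connected set of vertices which
meets both $S$ and $T$ also meets both $S'$ and $T'$. Then
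$a(\Delta;S,T)\le a(\Delta;S',T')$.
\end{lem}

\begin{proof}
We use induction on the number of edges. Without edges, the claim follows from
$S\cap T\subseteq S'\cap T'$. If a vertex of degree one lies outside $S\cup T$, then
$a(\Delta;S,T)=0$. So assume that all such vertices lie in $S\cup T$, and hence in
$S'\cup T'$.

Choose an edge $e=uv$. In the contraction $\Delta/e$, merge parallel edges, and put the new
vertex in $S$ exactly when $u$ or $v$ is in $S$. Do the same for $T,S',T'$. We claim that
\begin{equation}\label{eq:dc}
a(\Delta;S,T)=a(\Delta-e;S,T)+a(\Delta/e;S,T).
\end{equation}
The acyclic orientations of $\Delta/e$ correspond to those of $\Delta-e$ with no directed
path between $u$ and $v$. Fix an acyclic orientation $O$ of $\Delta-e$ that satisfies the
source and sink conditions away from $u,v$.

If a directed path joins $u$ and $v$, then $O$ has one acyclic extension to $\Delta$. This
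extension has the same sources and sinks as $O$, so $O$ contributes equally to the two
sides of \eqref{eq:dc}.

Otherwise, for $x\in\{u,v\}$, let $\sigma_x$ be the indicator that $x$ is a source of $O$
outside $S$, and $\tau_x$ the indicator that $x$ is a sink of $O$ outside $T$. Our
assumption on vertices of degree one gives $\sigma_x\tau_x=0$. Therefore
\begin{multline*}
(1-\sigma_u)(1-\tau_v)+(1-\sigma_v)(1-\tau_u)\\
=(1-\sigma_u)(1-\tau_u)(1-\sigma_v)(1-\tau_v)+(1-\sigma_u\sigma_v)(1-\tau_u\tau_v).
\end{multline*}
These are the contributions of $O$ to the two sides of \eqref{eq:dc}, which proves the claim.

The same identity holds for $S',T'$. Both $\Delta-e$ and $\Delta/e$ inherit the hypotheses,
so the induction applies.
\end{proof}

Let $n_b(P,Q)$ be the number of traces of content $b$ with no initial letter in $P$ and no
terminal letter in $Q$.

\begin{cor}\label{cor:letters}
For every graph, content $b$ and sets $P,Q$, we have $n_b(P\cap Q,P\cup Q)\le n_b(P,Q)$.
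\end{cor}

\begin{proof}
Form $\Delta$ by replacing each vertex $i$ by a clique of size $b_i$, with the cliques of
adjacent vertices completely joined. An acyclic orientation of $\Delta$ amounts to a trace
of content $b$ together with a labeling of the occurrences of each $i$ by its clique. The
sources and sinks lie over the initial and terminal letters.

Let $S'$ and $T'$ consist of the vertices over $V\setminus P$ and $V\setminus Q$. Apply
Lemma~\ref{lem:orient} with $S=S'\cup T'$ and $T=S'\cap T'$, and divide by $\prod_ib_i!$.
\end{proof}

\subsection{Lifting to words in blocks}
Fix $m\in\N^V$. Call a trace $C$, possibly empty, a \emph{core} if $\ep_i(C)\le m_i$ and
$\ep_i^*(C)\le m_i$ for all $i$. Let $\Gamma_C$ be $\Gamma$ with an extra vertex $*$, joined
to those $i$ that have a neighbor in the support of $C$. The substitution
\[
\Phi_C:\quad i\mapsto i^{m_i+1},\qquad *\mapsto C
\]
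respects commutation. So it maps traces on $\Gamma_C$ to traces on $\Gamma$.

\begin{lem}\label{lem:core}
Every trace $H$ on $\Gamma$ equals $\Phi_C(X)$ for a unique pair $(C,X)$, where $C$ is a
core and $X$ contains $*$ exactly once. Moreover, $\ep_i(H)>m_i$ if and only if $i$ is
initial in $X$, and $\ep_i^*(H)>m_i$ if and only if $i$ is terminal in $X$.
\end{lem}

\begin{proof}
For existence, remove blocks $i^{m_i+1}$ from either end until a core remains.

Next let $H=\Phi_C(X)$ be any such expression. If $i$ is initial in $X$, then
$\ep_i(H)>m_i$. If it is not, every $i$ in $X$ is preceded by a letter adjacent to $i$ in
$\Gamma_C$. After substitution, every resulting block $i^{m_i+1}$ is thus preceded by a
neighbor of $i$ in $\Gamma$. Only letters of $C$ can then contribute to $\ep_i(H)$, so
$\ep_i(H)\le\ep_i(C)\le m_i$. The terminal case is symmetric.

Finally, suppose that $\Phi_C(X)=\Phi_{C'}(X')$. By the previous paragraph, $X$ and $X'$
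have the same initial letters in $V$ and the same terminal letters in $V$. If there is such
a letter, cancel it and use induction on length. Otherwise $*$ is the only initial letter
and the only terminal letter of each. Then $X=X'=*$ and $C=C'$.
\end{proof}

For $P\subseteq V$, let $m^P$ agree with $m$ on $P$ and be $\infty$ elsewhere.

\begin{prop}\label{prop:twolevel}
For all $b,m,P,Q$, we have $N_b(m^{P\cap Q},m^{P\cup Q})\le N_b(m^P,m^Q)$.
\end{prop}

\begin{proof}
Sort the traces of content $b$ by their core $C$. The content of $X$ is determined by $b$
and $C$. By Lemma~\ref{lem:core}, the conditions defining $N_b(m^P,m^Q)$ say that $X$ has no
initial letter in $P$ and no terminal letter in $Q$. Apply Corollary~\ref{cor:letters} to
each $\Gamma_C$.
\end{proof}

\section{Balancing and exchanging bounds}\label{s4}

Both comparisons below may be checked on each component of the support of $b$. On a
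one-vertex component $\{i\}$, the number $N_b(s,t)$ is the indicator of
$b_i\le\min(s_i,t_i)$, and both are clear. In the proofs we therefore assume that
\begin{equation}\label{eq:conn}
\text{$\Gamma$ is connected, $|V|\ge2$, and $b_i>0$ for all $i\in V$.}
\end{equation}

\subsection{Balancing at one vertex}

\begin{prop}\label{prop:balance}
Let $s,t,s',t'\in\N^V$, with $(s_j,t_j)=(s'_j,t'_j)$ for $j\ne i$. If
$s_i+t_i=s'_i+t'_i$ and $\min(s_i,t_i)<\min(s'_i,t'_i)$, then $N_b(s,t)\le N_b(s',t')$.
\end{prop}

\begin{proof}
By \eqref{eq:conn}, each trace of content $b$ is uniquely $i^rH'i^{r'}$ with
$\ep_i(H')=\ep_i^*(H')=0$. Fix $H'$, and with it $n=r+r'$. For $j\ne i$, the number
$\ep_j(i^rH'i^{r'})$ is zero if $j$ is adjacent to $i$ and $r>0$. Otherwise it is
$\ep_j(H')$. The same holds at the other end.

The bounds away from $i$ therefore either exclude $H'$, or amount to $r\ge e$ and $r'\ge e'$
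for some $e,e'\in\{0,1\}$. In the second case put $A=s_i+1-e$, $B=t_i+1-e'$ and $k=n-e-e'$.
The number of allowed pairs $(r,r')$ is
\[
\max\bigl\{0,\ \min(A,\ B,\ k+1,\ A+B-1-k)\bigr\}.
\]
Let $A',B'$ be the corresponding numbers for $(s',t')$. Then $A'+B'=A+B$, and
\[
\min(A',B')\ge\min(s'_i,t'_i)\ge\min(s_i,t_i)+1\ge\min(A,B).
\]
So the number of allowed pairs does not decrease.
\end{proof}

\subsection{An enlargement of the graph}
For $U\subseteq V$, let $\partial U$ be the set of neighbors of vertices of $U$. Given
$m\in\N^V$, put $g_U=\prod_{u\in U}(1+z_u+\dots+z_u^{m_u})$.

\begin{lem}\label{lem:enlarge}
Let $U$ be independent. There is a graph $\Gamma'$ containing $\Gamma$ as an induced
subgraph, and a monomial $w_v$ for each vertex $v$ of $\Gamma'$, such that:
\begin{enumerate}
\item $w_u=z_u^{m_u+1}$ for $u\in U$, and $w_j=z_j$ for $j\in V\setminus U$;
\item for each vertex $v\notin U$ there is $j\in V\setminus U$ such that $w_v$ is $z_j$
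times a monomial in the $z_u$ $(u\in U)$, and $v$ is adjacent to every $\Gamma$-neighbor of $j$;
\item $g_UF_\Gamma(z)=F_{\Gamma'}(w)$.
\end{enumerate}
\end{lem}

\begin{proof}
Start with $w_v=z_v$, and treat the vertices $u\in U$ one at a time. Let $j_1,\dots,j_l$ be
the neighbors of $u$ in the current graph; none of them lies in $U$. The current
independence polynomial is $F_0-z_uF_1$. Here $F_0$ belongs to the graph with $u$ deleted,
and $F_1$ to the graph with $u,j_1,\dots,j_l$ deleted.

Let $Y_k$ consist of $u,j_1,\dots,j_k$ and all neighbors of $j_k$, and let $X_k$ be its
complement. Deleting $j_1,\dots,j_l$ successively gives $F_1-F_0=\sum_kw_{j_k}F_{X_k}(w)$.
Hence
\[
(1+z_u+\dots+z_u^{m_u})(F_0-z_uF_1)
=F_0-z_u^{m_u+1}F_1-\sum_{k=1}^l\sum_{n=1}^{m_u}z_u^nw_{j_k}F_{X_k}(w).
\]
Change $w_u$ to $z_u^{m_u+1}$, and add a clique of new vertices $(k,n)$. Give $(k,n)$ the
weight $z_u^nw_{j_k}$ and join it to $Y_k$. The right side above is the new independence
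polynomial. The vertex $(k,n)$ inherits property (2) from $j_k$.
\end{proof}

\subsection{Exchanging at several vertices}
Write $s\vee t$ and $s\wedge t$ for the coordinatewise maximum and minimum.

\begin{theorem}\label{thm:exchange}
For all $s,t,b\in\N^V$, we have $N_b(s\vee t,s\wedge t)\le N_b(s,t)$.
\end{theorem}

\begin{proof}
Assume \eqref{eq:conn}. Put $m=s\wedge t$, $p_i=z_i^{m_i+1}$, and
\[
V_+=\{i\mid s_i>t_i\},\qquad V_-=\{i\mid s_i<t_i\}.
\]
For an independent set $U\subseteq V_+\cup V_-$, define
\[
h_U=\prod_{u\in U}\bigl(z_u^{m_u+1}+\dots+z_u^{\max(s_u,t_u)}\bigr),\qquad
E_U=\prod_{u\in U}(1-z_u)\cdot F_{V\setminus(U\cup\partial U)}(p).
\]
Thus $E_U=G_r$, where $r$ is $0$ on $U$, $\infty$ on $\partial U$, and $m$ elsewhere.

Expanding the multiaffine polynomial $F_\Gamma$ about the point $p$ gives
\[
G_s=\sum_{A\subseteq V_+}h_AE_A,\qquad G_t=\sum_{B\subseteq V_-}h_BE_B,\qquad
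G_{s\vee t}=\sum_{U\subseteq V_+\cup V_-}h_UE_U,\qquad G_m=E_\emptyset,
\]
with all sums over independent sets. The $h_U$ have nonnegative coefficients. By
Lemma~\ref{lem:sieve}, it therefore suffices to prove two statements for independent
$A\subseteq V_+$, $B\subseteq V_-$ and every $b'\in\N^V$ that agrees with $b$ outside
$U=A\cup B$:
\begin{align}
[z^{b'}]\,E_AE_B/F_\Gamma&\ge0,\label{eq:first}\\
[z^{b'}]\,(E_AE_B-E_UE_\emptyset)/F_\Gamma&\ge0\qquad\text{if $U$ is independent.}\label{eq:second}
\end{align}

A vertex outside $\partial A\cup\partial B$ has a neighbor by \eqref{eq:conn}. This neighbor
is outside $U$, so it is in the support of $b'$. Lemma~\ref{lem:sieve} thus identifies the
coefficient in \eqref{eq:first} with a number of traces. This proves \eqref{eq:first}.

Now let $U$ be independent, and put $P=V\setminus\partial A$ and $Q=V\setminus\partial B$. Then
\[
g_AE_A=F_P(p),\qquad g_BE_B=F_Q(p),\qquad g_UE_U=F_{P\cap Q}(p),\qquad g_Ag_B=g_U.
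\]
With $\Gamma'$ as in Lemma~\ref{lem:enlarge}, we obtain
\begin{equation}\label{eq:lifted}
\frac{E_AE_B-E_UE_\emptyset}{F_\Gamma(z)}
=\frac{F_P(p)F_Q(p)-F_{P\cap Q}(p)F_V(p)}{F_{\Gamma'}(w)}.
\end{equation}
Define $\bar m$ on the vertices of $\Gamma'$ to be $m$ on $V\setminus U$ and $0$ elsewhere.
Then $p_i=w_i^{\bar m_i+1}$ for all $i\in V$. We may thus regard the right side of
\eqref{eq:lifted} as a series in independent variables $w_v$. It remains to show that the
coefficient of $w^d$ is nonnegative whenever $w^d$ specializes to $z^{b'}$.

Let $i\in P\cap Q=V\setminus\partial U$, and choose a $\Gamma$-neighbor $j$ of $i$. Then
$j\notin U$, so $b'_j>0$. Hence some $v$ in the support of $d$ has $w_v$ divisible by $z_j$.
By Lemma~\ref{lem:enlarge}(2), this $v$ is adjacent to $i$. So Lemma~\ref{lem:sieve} applies
on $\Gamma'$ to both products in \eqref{eq:lifted}, and the coefficient of $w^d$ is
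\[
N_d(\bar m^P,\bar m^Q)-N_d(\bar m^{P\cap Q},\bar m^V).
\]
This is nonnegative, because monotonicity and Proposition~\ref{prop:twolevel} give
\[
N_d(\bar m^{P\cap Q},\bar m^V)\le N_d(\bar m^{P\cap Q},\bar m^{P\cup Q})
\le N_d(\bar m^P,\bar m^Q).\qedhere
\]
\end{proof}

\section{Tensor product inequalities}\label{s5}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:mult}, we must compare $N_b(\la,\mu)$ with $N_b(\la',\mu')$, where
weights stand for their coordinate vectors. Apply \eqref{eq:order} to the simple coroots.
For each $i$, one of three things happens: the pair $(\la_i,\mu_i)$ is unchanged, its two
distinct entries are exchanged, or its minimum strictly increases.

In case (2) there are no exchanges. We apply Proposition~\ref{prop:balance} at one node at a
time.

In case (1), let $(s,t)$ be obtained from $(\la,\mu)$ by performing only the exchanges.
Since $\la_i\ge\mu_i$ for all $i$, we have $s\vee t=\la$ and $s\wedge t=\mu$.
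Theorem~\ref{thm:exchange} and Proposition~\ref{prop:balance} give
\[
N_b(\la,\mu)\le N_b(s,t)\le N_b(\la',\mu').
\]

In case (3), let $\Delta$ be the subgraph induced on the support of $\beta$. Let $S,T,S',T'$
be the sets of its vertices at which $\la,\mu,\la',\mu'$ respectively are positive. Traces
of content $b$ are acyclic orientations of $\Delta$, so the two multiplicities are
$a(\Delta;S,T)$ and $a(\Delta;S',T')$. We have $S\cup T=S'\cup T'$, because
$\la+\mu=\la'+\mu'$.

A connected set meeting $S$ and $T$ contains a path $i_0,\dots,i_k$ of distinct vertices
from $S$ to $T$, possibly with $k=0$. The real coroot
$\gamma^\vee=s_{i_k}\cdots s_{i_1}\alpha_{i_0}^\vee$ has a positive coefficient at exactly
these vertices. Both $\la$ and $\mu$ are positive on $\gamma^\vee$. By \eqref{eq:order}, so
are $\la'$ and $\mu'$. The path therefore meets $S'$ and $T'$, and Lemma~\ref{lem:orient}
applies.
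\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
We have $(\la,\mu)\preceq(\Lambda,\Lambda)$, and $\Lambda_i=\mu_i$ forces $\la_i=\mu_i$. So
part (1) follows from Theorem~\ref{thm:main}(2). Part (2) is Theorem~\ref{thm:exchange}
combined with Proposition~\ref{prop:mult}.
\end{proof}

\begin{remark}\label{rem:open}
Either pair may be transposed without changing its multiplicities. Hence a counterexample to
Conjecture~\ref{conj} in a Serre-free degree must have all of the following: some $b_i\ge2$;
coordinates of both signs in $\la-\mu$; a node where distinct entries are exchanged; and a
node where distinct entries are unchanged.

In rank two with $a_{12}\ne0$ this cannot happen. The coordinates of $\la-\mu$ would be
$(x,y)$ with $xy<0$, and those of $\la'-\mu'$ would be $\pm(x,-y)$. Then \eqref{eq:order}
fails at the coroot $s_2\alpha_1^\vee$. So in rank two the conjecture holds in every
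Serre-free degree. In higher rank the remaining configurations, and all degrees involving
a Serre relation with $a_{ij}<0$, are not decided by our argument.
\end{remark}

\end{document}
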